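# Absence of a Kosterlitz–Thouless phase in superconducting films coupled to the three-dimensional magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattice films of finite thickness whose charges interact with the thermally fluctuating magnetic field in the whole of three-dimensional space. In 1973, Kosterlitz and Thouless argued that their vortex-binding transition cannot occur in such a system. We prove this assertion at every positive temperature, for classical and quantum matter with arbitrary gauge-invariant interactions. The diamagnetic susceptibility per unit area is bounded uniformly in the size of the sample, so there is no Meissner effect. Pair correlations decay exponentially, however they are made gauge invariant. Wilson loops of fractional charge and side $L$ are at most $e^{-cL\ln L}$, as in vacuum. For the XY film, we also bound the susceptibility by a power of the Pearl length. The proofs combine periodicity in the flux with a Cramér–Rao inequality and the Marcus–Spielman–Srivastava theorem.

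*Mathematics Subject Classification.* 82D55, 82B20, 82B10, 60G15.

*Key words.* Superconducting thin films, Pearl vortices, Kosterlitz–Thouless transition, Meissner effect, lattice gauge theory.

**Contents.** 1. Introduction and motivation. 2. The lattice model. 3. Mathematical setup and statement of the main results. 4. Auxiliary lemmas. 5. Analysis of the magnetic fluctuations. 6. Proof of the main results.

## 1. Introduction and motivation

Superconductivity is now routinely observed in films only a few atoms thick, at oxide interfaces and in planar arrays of Josephson junctions. Thermal fluctuations are much stronger in these systems than in bulk materials. It is therefore a basic question in what sense they can be superconducting at all.

For a *neutral* two-dimensional superfluid the answer is well understood. There is no long-range order at positive temperature [17, 24], and correlations decay at least like a power of the distance [23, 20]. On the other hand, vortices interact logarithmically and bind into pairs at low temperature. This produces the phase of Berezinskii, Kosterlitz and Thouless [4, 21], with algebraic correlations and a positive stiffness. Its existence in the XY model was proved by Fröhlich and Spencer [13].

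A superconductor, however, is charged, and the magnetic field of its currents spreads into the surrounding space. Pearl [25] found that this stray field cuts off the logarithmic interaction at a length $\Lambda$, beyond which vortices interact like $1/r$. A single vortex then has finite energy. For this reason Kosterlitz and Thouless concluded, in the abstract of [21], that their type of transition "cannot occur in a superconductor". It was later realized that $\Lambda$ is often so large that experiments see an apparent transition [3, 16] (see also [19]). The original assertion concerns samples of unbounded size. To our knowledge, it has not been proved for any model of a film.

The closest rigorous results are as follows. Koma and Tasaki [20] obtained power-law upper bounds on pair correlations in two-dimensional Hubbard models with a prescribed magnetic field. Tada and Koma [26] included a fluctuating gauge field, classical or quantized, and proved exponential decay in three dimensions in a family of covariant gauges. Their bounds become trivial in the Landau gauge, where Kennedy and King [18] proved long-range order for the bulk Higgs model, and they give no information on the Meissner effect. These upper bounds come from complex translations, which do not see the vortices. Screening by topological defects has been established for dilute Coulomb gases [6], for three-dimensional compact gauge theory [15], and for the Higgs model with a purely two-dimensional gauge field [7]. For fluctuations and screening in the logarithmic Coulomb gas we refer to [14, 10, 11].

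In this paper, we prove the assertion of Kosterlitz and Thouless for lattice films of any finite thickness coupled to the classical three-dimensional magnetic field. The matter may be quantum, its interactions may have any sign, strength and range, and no small parameter is needed.

We show that three signatures of a superconducting phase are absent at every positive temperature. First, the diamagnetic response of a film of side $L$ is at most of order $L^2$, whereas the Meissner effect would make it of order $L^3$ (Theorem 1). Second, pair correlations decay exponentially, at a rate that does not depend on how they are made gauge invariant (Theorem 2). Third, the flux through a large loop is not quantized, and fractional test charges are logarithmically confined (Theorem 3). The constants in these results are uniform in the interactions, and are consequently set by the lattice scale. For the XY film we show that the susceptibility is in fact bounded by a power of the Pearl length (Theorem 4).

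The proofs rest on two facts. The partition function of the matter is periodic in the flux through each plaquette [8]. The stray field of one flux quantum crossing the film has finite energy. Inserting a flux quantum therefore changes the Gibbs measure by an explicit density that does not involve the matter. For the susceptibility, we use these densities in the finite-difference Cramér–Rao inequality of [1, 9]. For the correlations, we regard the flux fluctuations as a long-range electrical network and sparsify it, in the spirit of [2], by the theorem of Marcus, Spielman and Srivastava [22]. This isolates many independent vortex pairs, each of which dephases the observable by a definite amount. We estimate each contribution by conditioning a Gaussian variable on its fractional part, a device used for the Villain model in [14]. A lattice version of the $H^{1/2}$ estimate for Jacobians [5] then shows that the dephasing cannot be avoided.

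### 1.1. Outline

In section 2 we introduce the model and recall the physical argument. Section 3 contains the precise definitions and the theorems. In section 4 we collect some lemmas. In section 5 we prove the two main estimates on the magnetic field, and in section 6 we deduce the theorems.

## 2. The lattice model

We consider particles of charge $e$ on $M$ consecutive layers of a cubic lattice of spacing $a$, at temperature $T=(k_B\beta)^{-1}$. The vector potential $A$ lives on the edges of the *whole* lattice. The flux through each plaquette is given by $B=dA$, in units in which the flux quantum is $2\pi$. The magnetostatic energy divided by $k_BT$ is

$$\frac1{2g}\|B\|^2,\qquad g:=\frac{\mu_0e^2a\,k_BT}{\hbar^2}.$$

The field enters the Hamiltonian of the film through the phases $e^{\pm iA_e}$ in the hopping terms. The standard quantum example is the Hubbard model. The standard classical example is the *XY film*, for which $M=1$ and the partition function in a given field is

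$$Z(A)=\int\exp\Big(J\sum_e\cos\big(A_e-(d\theta)_e\big)\Big)\prod_x d\theta_x,\qquad \theta_x\in\mathbb R/2\pi\mathbb Z. \tag{2.1}$$

Here $J>0$ is the ratio of the phase stiffness to the temperature.

As in [21, 25], the magnetic field is classical and couples only to the orbital motion. We do not treat the quantized field or continuum matter. Our results also do not exclude transitions unrelated to superconductivity, such as the onset of charge order.

### 2.1. The vortex argument

This subsection is heuristic and is not used in the proofs. If vortices are ignored, the cosine in (2.1) may be replaced by a quadratic function. The free energy in a slowly varying perpendicular field $b$ is then proportional to

$$\int\frac{|\hat b(k)|^2}{|k|^2/J+g|k|/2}\,dk .$$

The two terms in the denominator balance at the Pearl length $\Lambda=2/(gJ)$. For a uniform field on a sample of side $L\gg\Lambda$, this energy is of order $L^3/g$. This is the Meissner effect of a thin film. In the same approximation, the pair correlation in the in-plane Coulomb gauge decays like $r^{-1/(2\pi J)}$, as in a neutral film.

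The same kernel gives the interaction between vortices, and shows that a single vortex has energy about $\pi J\ln\Lambda$. One therefore expects free vortices at a density of order $\Lambda^{-\pi J}$. They should keep the response kernel bounded as $k\to0$ and destroy the algebraic decay. The difficulty is that the $1/r$ interaction is not summable, and that a general quantum film has no representation in terms of vortices.

## 3. Mathematical setup and statement of the main results

### 3.1. Film geometry

We use real-valued forms on the cubical complexes $\mathbb Z^3$ and $\mathbb Z^2$. The coboundary is $d$, and $d^*$ is its adjoint for the pairing $\langle\cdot,\cdot\rangle$ that sums over positively oriented cells. The $\ell^2$ norm is $\|\cdot\|$. Forms on $\mathbb Z^2$ are called *planar*. A planar edge or plaquette is labeled by its lower left corner, so planar 2-forms are functions on $\mathbb Z^2$.

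Fix $M\ge1$ and a finite rectangle $Q\subset\mathbb Z^2$. The *slab* and the *sample* are the subcomplexes

$$\mathcal S:=\mathbb Z^2\times\{1,\dots,M\},\qquad \Omega:=Q\times\{1,\dots,M\}.$$

We write $\|b\|_\Omega^2$ for the sum of $b^2$ over the plaquettes of $\Omega$. The *lift* $\bar\alpha$ of a planar 1-form $\alpha$ is the 1-form on $\mathcal S$ that equals $\alpha$ in every layer and vanishes on vertical edges.

For a closed 2-form $b$, let $A(b)$ be its potential in the axial gauge. Thus $dA(b)=b$, and $A(b)$ vanishes on vertical edges, on edges of direction 1 in the plane $x_3=1$, and on the line $x_1=0$, $x_3=1$. Each value of $A(b)$ is a finite integer combination of values of $b$. For edges of $\mathcal S$, only plaquettes of $\mathcal S$ occur in this combination.

For a function $u$ on $\mathbb Z^2$ we set $\hat u(k):=\sum_pu(p)e^{-ik\cdot p}$. The symbol $\int_{\mathbb T}$ denotes the average over $k\in[-\pi,\pi]^2$, and

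$$\lambda(k):=4-2\cos k_1-2\cos k_2,\qquad \tfrac4{\pi^2}|k|^2\le\lambda(k)\le\min\{|k|^2,8\}.$$

We also use the discrete $H^{1/2}$ seminorm, where the sum runs over unordered pairs:

$$[u]^2:=\sum_{\{p,p'\}}\frac{|u(p)-u(p')|^2}{|p-p'|^3}.$$

### 3.2. The Gibbs state

Let $\mathcal H$ be the space of closed square-summable 2-forms on $\mathbb Z^3$, and let $\Pi=d(-\Delta)^{-1}d^*$ be the orthogonal projection onto it. For $g>0$, the *vacuum field* $B$ is the centered Gaussian 2-form with

$$\mathbb E\langle\sigma,B\rangle^2=g\|\Pi\sigma\|^2\qquad\text{for all }\sigma\in\ell^2 .$$

It is almost surely closed. For $h\in\mathcal H$, the Cameron–Martin formula reads

$$\mathbb E\,F(B+h)=\mathbb E\,[F(B)\,w_h],\qquad w_h:=\exp\Big(\frac{\langle h,B\rangle}g-\frac{\|h\|^2}{2g}\Big). \tag{3.1}$$

We call $Z$ an *admissible weight* if it is a smooth positive function of $(A_e)_{e\subset\Omega}$ that is $2\pi$-periodic in each variable and satisfies $Z(A+d\theta)=Z(A)$. We write $Z(b)$ for $Z(A(b))$. By gauge invariance, this depends only on the values of $b$ on $\Omega$. The Gibbs state, and the free energy in an applied field given by a closed 2-form $b$, are

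$$\langle F\rangle:=\frac{\mathbb E[Z(B)F(B)]}{\mathbb E\,Z(B)},\qquad \mathcal F(b):=-\ln\mathbb E\,Z(B+b).$$

The weight (2.1) is admissible. The quantum examples are defined as follows.

A *quantum film* consists of a finite-dimensional Hilbert space, commuting self-adjoint charge operators $(n_x)_{x\in\Omega}$, and a Hamiltonian

$$H(A)=H_0+\sum_{e\subset\Omega}\big(e^{iA_e}T_e+e^{-iA_e}T_e^*\big).$$

Here $H_0$ is *any* self-adjoint operator commuting with all the $n_x$. For the edge $e$ from $y$ to $y'$, the hopping operator satisfies

$$[n_x,T_e]=(\delta_{xy'}-\delta_{xy})T_e,\qquad \|T_e\|\le t.$$

This includes Hubbard and $t$–$J$ models with arbitrary density and spin interactions, hard-core bosons, and disordered or perforated samples. A static applied field may be absorbed into the $T_e$.

With $U:=\exp(i\sum_x\theta_xn_x)$ we have $UH(A)U^{-1}=H(A+d\theta)$. Hence $Z(A):=\operatorname{Tr}e^{-\beta H(A)}$ is admissible.

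We next define pair correlations. Let $\varrho:\Omega\to\mathbb Z$ have sum zero, and let $O$ be an operator with $[n_x,O]=\varrho_xO$ for all $x$. Its *in-plane dipole moment* is

$$\mathbf d:=\sum_x\varrho_x\,(x_1,x_2).$$

For example, if $O=c^*_{y\uparrow}c^*_{y\downarrow}c_{x\downarrow}c_{x\uparrow}$, then $|\mathbf d|$ is twice the horizontal distance between $x$ and $y$. Pairs occupying several sites are covered in the same way.

Choose an integer-valued 1-form $\gamma$ supported in $\Omega$ with $d^*\gamma=\varrho$. Conjugating by $U$ shows that

$$Y(A):=e^{i\langle\gamma,A\rangle}\operatorname{Tr}\big(Oe^{-\beta H(A)}\big)$$

is gauge invariant. It is also $2\pi$-periodic in each $A_e$. For a square-summable 2-form $\sigma$ on $\mathbb Z^3$, the *dressed correlation* is

$$\mathcal C(O,\sigma):=\frac{\mathbb E\big[Y(A(B))\,e^{i\langle\sigma,B\rangle}\big]}{\mathbb E\,Z(B)} .$$

**Remark 1.** The operator $O$ is dressed here by the current $\gamma+d^*\sigma$. The choice $\sigma=0$ gives a Wilson line. The choice $\sigma=-d(-\Delta)^{-1}\gamma$ gives Dirac's dressing [12], that is, the correlation in the Landau gauge. Every random variable in the closed linear span of the fluxes has the form $\langle\sigma,B\rangle$, so the in-plane Coulomb gauge of section 2.1 is included as well.

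### 3.3. Main results

Throughout the paper, $C$ and $c$ denote positive universal constants. Our first result concerns the response to an applied field.

**Theorem 1 (Bounded susceptibility).** *Let $g>0$ and $M\ge1$. For every rectangle $Q$, every admissible weight $Z$ and all closed 2-forms $b_0,b$,*

$$\frac{d^2}{d\tau^2}\mathcal F(b_0+\tau b)\le\chi\,\|b\|_\Omega^2,\qquad \chi:=C\Big(\frac Mg\Big)^3e^{CM/g}+\frac{6M^2}g .$$

For a uniform field on a square of side $L$, the right-hand side is $O(L^2)$, as in a normal metal. For $b=d\alpha$ with $\alpha$ of wave number $k$, it is $O(|k|^2)\|\alpha\|^2$. Thus the superfluid stiffness, defined as the long-wavelength limit of the transverse response, cannot be positive.

The second result rules out algebraic order.

**Theorem 2 (Exponential decay of pair correlations).** *There is $m_1>0$, depending only on $g$, $M$ and $\beta t$, such that for every quantum film, every operator $O$ as above and every $\sigma\in\ell^2$,*

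$$|\mathcal C(O,\sigma)|\le\|O\|\,e^{-m_1|\mathbf d|}.$$

For the third result, let $D$ be a finite set of plaquettes in the layer $x_3=1$. Let $\Phi_D$ be the flux of $B$ through $D$, and put

$$\mathcal P(D):=[\mathbf 1_D]^2=\sum_{p\in D,\ p'\notin D}|p-p'|^{-3}.$$

**Theorem 3 (Logarithmic confinement).** *There is $m_2>0$, depending only on $g$ and $M$, such that the following hold for every admissible weight $Z$, every $D$ and every $\nu\in\mathbb R$:*

1. *$|\langle e^{i\nu\Phi_D}\rangle|\le\exp\big(-m_2\sin^2(\pi\nu)\,\mathcal P(D)\big)$.*
2. *If $Z$ has non-negative Fourier coefficients, as (2.1) does, then $\langle e^{i\nu\Phi_D}\rangle\ge\exp\big(-Cg\nu^2\,\mathcal P(D)\big)$.*

*If $D$ is a square of side $L\ge2$, then $cL\ln L\le\mathcal P(D)\le CL\ln L$.*

In a superconducting phase one would expect a perimeter law $e^{-cL}$ instead. Finally, for the XY film the constant of Theorem 1 can be replaced by a power of $\Lambda=2/(gJ)$.

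**Theorem 4 (Dependence on the Pearl length).** *Let $M=1$ and $0<g\le1$, and let $Z$ be given by (2.1). Then the conclusion of Theorem 1 holds with*

$$\chi=Ce^{CJ}g^{-2-2\pi J}.$$

We do not claim that this exponent is optimal. The argument of section 2.1 suggests an exponent close to $\pi J$ for large $J$.

## 4. Auxiliary lemmas

We begin by computing the stray field of a flux distribution that crosses the slab vertically. Set

$$\omega(k):=M-1+\sqrt{1+4/\lambda(k)},\qquad\text{so that}\qquad 1\le\omega(k)\le\frac{6M}{|k|}. \tag{4.1}$$

**Lemma 1.** *There is a linear map $\mathcal L$ from finitely supported planar 2-forms to $\mathcal H$ with the following properties:*

1. *$\mathcal L\varphi$ equals $\varphi$ in each layer of $\mathcal S$ and vanishes on the vertical plaquettes of $\mathcal S$.*
2. *$\|\mathcal L\varphi\|^2=\int_{\mathbb T}\omega|\hat\varphi|^2$.*
3. *$|\mathcal L\varphi|\le\|\varphi\|$ on every plaquette.*

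*Proof.* A closed 2-form is the same as a divergence-free flow between adjacent unit cubes. Inside the slab the flow is prescribed by (1).

Label the cubes above the slab by $(p,n)$, with $n\ge0$. Let $\rho(k)\in(0,1]$ solve $(1-\rho)^2=\lambda\rho$, and define a potential $\psi$ by

$$\hat\psi(k,n):=\frac{\rho^{n+1}}{1-\rho}\,\hat\varphi(k).$$

This is integrable, since $1-\rho\ge c|k|$. Let the flow from a cube to a neighbor be the drop of $\psi$. The net outflow vanishes for $n\ge1$, because $\lambda+2-\rho-\rho^{-1}=0$. For $n=0$ the outflow has Fourier transform $(\lambda+1-\rho)\hat\psi(k,0)=\hat\varphi$, which balances the inflow from the slab.

The squared norm of this flow is

$$\int_{\mathbb T}\sum_{n\ge0}\big(\lambda+(1-\rho)^2\big)|\hat\psi(k,n)|^2=\int_{\mathbb T}\frac\rho{1-\rho}|\hat\varphi|^2 .$$

Below the slab we use the mirror image, with potential $-\psi$. Since $(1+\rho)/(1-\rho)=\sqrt{1+4/\lambda}$, we have $M+2\rho/(1-\rho)=\omega$. This proves (2).

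Outside the slab, each component of the flow is obtained from $\varphi$ by a Fourier multiplier. Its modulus is $\rho^{n+1}$ for vertical flow, and at most $\sqrt\lambda\,\rho^{n+1}/(1-\rho)=\rho^{n+1/2}$ for horizontal flow. Both are at most 1, which gives (3). ∎

For a finitely supported 2-form $\sigma$ on $\mathbb Z^3$ we define

$$s_\sigma(p):=\langle\sigma,\mathcal L\delta_p\rangle,\qquad\text{so that}\qquad\langle\sigma,\mathcal L\varphi\rangle=\langle s_\sigma,\varphi\rangle. \tag{4.2}$$

By Lemma 1(3), we have $s_\sigma\in\ell^2(\mathbb Z^2)$.

**Lemma 2.** *For complex-valued $u\in\ell^2(\mathbb Z^2)$,*

$$c\int_{\mathbb T}|k||\hat u|^2\le[u]^2\le C\int_{\mathbb T}|k||\hat u|^2.$$

*Proof.* The symbol of $[u]^2$ is $\sum_{z\ne0}|z|^{-3}(1-\cos k\cdot z)$. The upper bound follows from $1-\cos k\cdot z\le\min\{2,|k|^2|z|^2\}$.

For $|k|\le1$, keep only the terms with $|z|\le1/|k|$. By the symmetry of the lattice, they contribute at least $c|k|^2\sum|z|^{-1}\ge c|k|$. For $|k|\ge1$, the terms with $|z|=1$ contribute $\lambda(k)\ge c|k|$. ∎

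We next recall the theorem of Marcus, Spielman and Srivastava [22, Corollary 1.5]. *Suppose that $f_1,\dots,f_n\in\mathbb C^d$ satisfy $\sum_if_if_i^*=I$ and $\|f_i\|^2\le\delta$. Then, for every integer $r\ge1$, the indices can be partitioned into $r$ sets $S$ such that, for each of them,*

$$\Big\|\sum_{i\in S}f_if_i^*\Big\|\le(r^{-1/2}+\delta^{1/2})^2 .$$

We need it in a weighted form.

**Lemma 3.** *Let $f_1,\dots,f_n\in\mathcal H$ satisfy $\|f_i\|^2\le R$, where $R>0$. Let $\mu_i,a_i\ge0$, and suppose that $\sum_i\mu_i\langle f_i,h\rangle^2\le\|h\|^2$ for all $h\in\mathcal H$. Then there is a finite list $I$ of indices, possibly with repetitions, such that*

$$\sum_{i\in I}\langle f_i,h\rangle^2\le4R\|h\|^2\quad\text{for all }h\in\mathcal H,\qquad\sum_{i\in I}a_i\ge\frac R2\sum_{i=1}^n\mu_ia_i .$$

*Proof.* We work in the span of the $f_i$. For a large integer $N$, take $\lfloor N\mu_i\rfloor$ copies of $f_i/\sqrt N$. These vectors have squared norm at most $\delta:=R/N$, and their rank-one operators sum to at most the identity. By the spectral theorem, we may add further vectors of squared norm at most $\delta$ so that the sum equals the identity.

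Apply the theorem with $r=\lceil N/R\rceil$, and then discard the added vectors. The operator sum over each part is at most $4\delta$, so each part satisfies the first inequality. One of the parts has total weight at least $r^{-1}\sum_i\lfloor N\mu_i\rfloor a_i$. This tends to $R\sum_i\mu_ia_i$ as $N\to\infty$. ∎

The following lemma measures the dephasing caused by one vortex pair.

**Lemma 4.** *Let $\xi$ be a centered Gaussian variable of variance $1/(4R)$. There is $c_R>0$ such that, for all $\vartheta\in\mathbb R$,*

$$\big|\mathbb E[e^{i\vartheta\xi}\mid\xi\bmod1]\big|\le\exp\big(-c_R\sin^2(\vartheta/2)\big).$$

*Proof.* Given $\xi\equiv\tau\in[0,1)$, the value $\tau+n$ has probability $P_n=e^{-2R(\tau+n)^2}/\Theta$. The normalization satisfies $\Theta\le\Theta_R:=1+\sqrt{\pi/(2R)}$. Hence $P_0P_{-1}\ge e^{-2R}\Theta_R^{-2}$. Moreover,

$$\Big|\sum_nP_ne^{in\vartheta}\Big|^2=1-4\sum_{n<n'}P_nP_{n'}\sin^2\frac{(n-n')\vartheta}2\le1-4P_0P_{-1}\sin^2\frac\vartheta2 .$$

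The claim follows with $c_R=2e^{-2R}\Theta_R^{-2}$. ∎

Our next lemma is the topological ingredient. It says that a current which transports an integer charge over a long distance is either concentrated, or has a stream function that varies substantially modulo the integers. We set $\Psi(\tau):=\min\{\tau^2,|\tau|\}$.

**Lemma 5.** *Let $\gamma=(\gamma_1,\gamma_2)$ be a finitely supported integer-valued planar 1-form, and let $s\in\ell^2(\mathbb Z^2)$ be real. Put $j:=\gamma+d^*s$. Then, for $l=1,2$,*

$$\Big|\sum_p\gamma_l(p)\Big|\le C\Big([e^{2\pi is}]^2+\sum_e\Psi(j_e)\Big).$$

*Proof.* Let $v:=e^{2\pi is}-1$, which belongs to $\ell^2$. We have

$$(d^*s)_1(p)=s(p)-s(p-e_2),\qquad (d^*s)_2(p)=s(p-e_1)-s(p).$$

Since $\gamma$ is integer-valued, it follows that $\sin(2\pi j)=d^*\operatorname{Im}v+r$, where

$$r_1(p):=\operatorname{Im}\big(v(p)\overline{v(p-e_2)}\big),\qquad r_2(p):=\operatorname{Im}\big(v(p-e_1)\overline{v(p)}\big).$$

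Let $\varepsilon:=2\pi j-\sin(2\pi j)$, so that $|\varepsilon_e|\le C\Psi(j_e)$. Both $r$ and $\varepsilon$ are summable, and

$$2\pi\gamma=\varepsilon+r+d^*(\operatorname{Im}v-2\pi s).$$

We pair this identity with $d\zeta_n$, where $\zeta_n(x):=x_l\,\zeta(x/n)$ and $\zeta\in C_c^\infty(\mathbb R^2)$ equals 1 near the origin. The last term drops out because $dd\zeta_n=0$. The forms $d\zeta_n$ are uniformly bounded and converge pointwise to $dx_l$. By dominated convergence,

$$2\pi\sum_p\gamma_l(p)=\sum_p\varepsilon_l(p)+\sum_pr_l(p).$$

By Parseval's identity and Lemma 2,

$$\Big|\sum_pr_1(p)\Big|=\Big|\int_{\mathbb T}\sin k_2\,|\hat v|^2\Big|\le C[v]^2=C[e^{2\pi is}]^2 .$$

The same bound holds for $r_2$, which proves the lemma. ∎

The last lemma is the estimate behind the method of Koma and Tasaki [20]. We include its short proof.

**Lemma 6.** *For a quantum film and real 1-forms $A,\alpha$ on $\Omega$ with $|\alpha_e|\le1$,*

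$$\big|\operatorname{Tr}\big(Oe^{-\beta H(A+i\alpha)}\big)\big|\le\|O\|\,e^{2\beta t\|\alpha\|^2}Z(A).$$

*Proof.* Write $-\beta H(A+i\alpha)=K+iK'$ with $K,K'$ self-adjoint. By Hölder's inequality for Schatten norms, the trace norm of $(e^{K/n}e^{iK'/n})^n$ is at most $\operatorname{Tr}e^K$. By the Lie product formula, the same bound holds for $e^{K+iK'}$.

The operator $K$ is obtained from $-\beta H(A)$ by multiplying the hopping term on each edge $e$ by $\cosh\alpha_e$. Hence

$$\|K+\beta H(A)\|\le2\beta t\sum_e(\cosh\alpha_e-1)\le2\beta t\|\alpha\|^2 ,$$

and so $\operatorname{Tr}e^K\le e^{2\beta t\|\alpha\|^2}Z(A)$. ∎

## 5. Analysis of the magnetic fluctuations

The field of one flux quantum crossing the slab at $p$, and the interaction between two such quanta, are

$$h_p:=2\pi\mathcal L\delta_p,\qquad V(p-p'):=\frac{\langle h_p,h_{p'}\rangle}g=\frac{4\pi^2}g\int_{\mathbb T}\omega(k)\,e^{ik\cdot(p-p')}.$$

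On $\mathcal S$, the form $h_p$ takes values in $2\pi\mathbb Z$, and therefore so does $A(h_p)$. Consequently,

$$Z(b+h_p)=Z(b),\qquad Y(A(b+h_p))=Y(A(b)) \tag{5.1}$$

for all $p$ and all closed $b$.

The function $1/|k|$ belongs to $L^{3/2}$ on the two-dimensional torus. Thus (4.1) and the Hausdorff–Young inequality give

$$|V(p)|\le V(0)\le\frac{CM}g,\qquad\|V\|_{\ell^3}\le\frac{CM}g. \tag{5.2}$$

The first proposition exploits the fact that $V$ is not summable, but $\sinh V-V$ is.

**Proposition 1.** *Let $Z$ be admissible, let $f\in\mathcal H$, and let $\varphi$ be a finitely supported planar 2-form. Then*

$$\frac{d^2}{d\tau^2}\mathcal F(\tau f)\Big|_{\tau=0}\le\frac{\|f-\mathcal L\varphi\|^2}g+\frac{\kappa}{4\pi^2}\|\varphi\|^2,\qquad\kappa:=\sum_p|\sinh V(p)-V(p)| .$$

*Moreover, $\kappa\le C(M/g)^3e^{CM/g}$.*

*Proof.* The bound on $\kappa$ follows from (5.2) and $|\sinh x-x|\le\frac16|x|^3\cosh x$.

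STEP 1. THE RESPONSE AS A VARIANCE. By (3.1),

$$\mathcal F(\tau f)=\frac{\tau^2\|f\|^2}{2g}-\ln\mathbb E\big[Z(B)e^{\tau\langle f,B\rangle/g}\big].$$

Its second derivative at zero is $\|f\|^2/g-\operatorname{Var}N$, where $N:=\langle f,B\rangle/g$ and the variance is taken in the Gibbs state.

Suppose that a real square-integrable random variable $X$ and a form $h\in\mathcal H$ satisfy

$$\langle X\rangle=0,\qquad\langle XN\rangle=\frac{\langle f,h\rangle}g. \tag{5.3}$$

Then $\operatorname{Var}N\ge2\langle XN\rangle-\langle X^2\rangle$, and hence

$$\frac{d^2}{d\tau^2}\mathcal F(\tau f)\Big|_{\tau=0}\le\frac{\|f-h\|^2}g+\langle X^2\rangle-\frac{\|h\|^2}g. \tag{5.4}$$

STEP 2. INSERTION OF FLUX QUANTA. Let $h'$ be a finite integer combination of the $h_p$. By (3.1) and (5.1), we have $\langle F(B)w_{h'}\rangle=\langle F(B+h')\rangle$. In particular,

$$\langle w_{h'}\rangle=1,\qquad\langle w_{h'}N\rangle=\langle N\rangle+\frac{\langle f,h'\rangle}g .$$

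Therefore (5.3) holds with

$$X:=\frac1{4\pi}\sum_p\varphi(p)\,(w_{h_p}-w_{-h_p}),\qquad h:=\mathcal L\varphi .$$

STEP 3. ESTIMATE OF $\langle X^2\rangle$. We have $w_{h'}w_{h''}=e^{\langle h',h''\rangle/g}w_{h'+h''}$. By Step 2, for signs $\epsilon,\epsilon'=\pm1$,

$$\langle w_{\epsilon h_p}w_{\epsilon'h_{p'}}\rangle=e^{\epsilon\epsilon'V(p-p')}.$$

Thus

$$\langle X^2\rangle-\frac{\|h\|^2}g=\frac1{4\pi^2}\sum_{p,p'}\varphi(p)\varphi(p')\,(\sinh V-V)(p-p')\le\frac\kappa{4\pi^2}\|\varphi\|^2,$$

by Young's inequality. Together with (5.4), this proves the proposition. ∎

The second proposition controls oscillatory expectations. It uses nothing about the integrand except its periodicity.

**Proposition 2.** *There is $m>0$, depending only on $g$ and $M$, with the following property. Let $F$ be a bounded complex Borel function of finitely many fluxes, such that $F(b+h_p)=F(b)$ for all $p$ and all closed $b$. Then, for every finitely supported 2-form $\sigma$,*

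$$\big|\mathbb E\big[F(B)e^{i\langle\sigma,B\rangle}\big]\big|\le\exp\big(-m\,[e^{2\pi is_\sigma}]^2\big)\,\mathbb E|F(B)| .$$

*Proof.* STEP 1. A FRAME INEQUALITY FOR VORTEX PAIRS. We claim that, for a universal constant $C_1$ and every square-summable 2-form $f$,

$$\sum_{\{p,p'\}}\frac{\langle h_p-h_{p'},f\rangle^2}{|p-p'|^3}\le C_1M\|f\|^2. \tag{5.5}$$

By Fatou's lemma, we may assume that $f$ is finitely supported. The left-hand side is then $4\pi^2[s_f]^2$. By (4.2) and Lemma 1,

$$|\langle s_f,\varphi\rangle|\le\|f\|\Big(\int_{\mathbb T}\omega|\hat\varphi|^2\Big)^{1/2}$$

for all finitely supported $\varphi$. Trigonometric polynomials are dense in $L^2(\omega\,dk)$, and $\omega\ge1$. We may therefore take $\hat\varphi=\hat s_f/\omega$, which gives $\int_{\mathbb T}|\hat s_f|^2/\omega\le\|f\|^2$. Now (5.5) follows from Lemma 2 and (4.1).

STEP 2. EXTRACTION OF INDEPENDENT VORTEX PAIRS. Let $u:=e^{2\pi is_\sigma}$ and $R:=4V(0)$. Fix a finite family of distinct pairs $\{p_i,p_i'\}$, and define

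$$f_i:=\frac{h_{p_i}-h_{p_i'}}{\sqrt g},\qquad\mu_i:=\frac g{C_1M\,|p_i-p_i'|^3},\qquad a_i:=\tfrac14|u(p_i)-u(p_i')|^2 .$$

Then $\|f_i\|^2\le R$. By (5.5), Lemma 3 applies and yields a list $I$.

To each entry of $I$ attach a centered Gaussian variable $\xi_i$ of variance $1/(4R)$, all of them independent. Set

$$B_1:=\sum_{i\in I}\xi_i\,(h_{p_i}-h_{p_i'}).$$

For every finitely supported $\sigma'$,

$$\mathbb E\langle\sigma',B_1\rangle^2=\frac g{4R}\sum_{i\in I}\langle f_i,\Pi\sigma'\rangle^2\le g\|\Pi\sigma'\|^2 .$$

So the covariance of $B_1$ is dominated by that of $B$. We may thus realize $B=B_1+B_2$, where $B_2$ is a centered Gaussian field independent of the $\xi_i$. It is closed, because $B$ and $B_1$ are.

STEP 3. DEPHASING. We condition on $B_2$ and on all the fractional parts $\xi_i\bmod1$. By periodicity, these determine $F(B)$. The $\xi_i$ remain conditionally independent, and

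$$\langle\sigma,B\rangle=\langle\sigma,B_2\rangle+\sum_{i\in I}\vartheta_i\xi_i,\qquad\vartheta_i:=2\pi\big(s_\sigma(p_i)-s_\sigma(p_i')\big).$$

Since $\sin^2(\vartheta_i/2)=a_i$, Lemmas 4 and 3 give

$$\big|\mathbb E\big[Fe^{i\langle\sigma,B\rangle}\big]\big|\le\exp\Big(-c_R\sum_{i\in I}a_i\Big)\mathbb E|F|\le\exp\Big(-\frac{c_RR}2\sum_i\mu_ia_i\Big)\mathbb E|F| .$$

The last sum runs over the chosen finite family. Letting this family exhaust all pairs, we obtain the result with $m=c_RRg/(8C_1M)$. ∎

## 6. Proof of the main results

*Proof of Theorem 1.* A translate of an admissible weight is admissible. We may therefore assume that $b_0=0$ and evaluate the derivative at $\tau=0$.

Let $\varphi$ be the restriction of $b$ to the bottom layer of $\Omega$, extended by zero. On the edges of $\Omega$, let $\alpha$ be $A(b)$ minus the lift of its restriction to the bottom layer. Set $\alpha=0$ on all other edges. Then

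$$f:=\mathcal L\varphi+d\alpha$$

belongs to $\mathcal H$ and coincides with $b$ on $\Omega$. Hence $\mathcal F(\tau b)=\mathcal F(\tau f)$.

In the axial gauge, the value of $\alpha$ on an edge at height $z$ is, up to sign, the sum of $b$ over the $z-1$ vertical plaquettes below that edge. The Cauchy–Schwarz inequality gives $\|\alpha\|^2\le\frac12M^2\|b\|_{\rm vert}^2$, where the last norm is taken over the vertical plaquettes of $\Omega$. Since $\|d\alpha\|^2\le12\|\alpha\|^2$, Proposition 1 yields

$$\frac{d^2}{d\tau^2}\mathcal F(\tau b)\Big|_{\tau=0}\le\frac{6M^2}g\|b\|_{\rm vert}^2+\frac\kappa{4\pi^2}\|\varphi\|^2\le\chi\|b\|_\Omega^2 .\qquad∎$$

*Proof of Theorem 2.* The correlation is continuous in $\sigma\in\ell^2$, so we may assume that $\sigma$ is finitely supported. Put $s:=s_\sigma$.

Let $\gamma'$ be the planar 1-form obtained by summing the horizontal components of $\gamma$ over the layers. Then $\langle\gamma,\bar\alpha\rangle=\langle\gamma',\alpha\rangle$ for planar $\alpha$. Since $d^*\gamma=\varrho$, we also have $\sum_p\gamma'_l(p)=\mathbf d_l$. The relevant planar current is

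$$j:=\gamma'+d^*s .$$

(i) (Vortex bound) We have $|Y|\le\|O\|Z$. By (5.1) and Proposition 2,

$$|\mathcal C(O,\sigma)|\le\|O\|\exp\big(-m[e^{2\pi is}]^2\big). \tag{6.1}$$

(ii) (Spin-wave bound) Here we use a complex translation, as in [23, 20]. Let $\alpha$ be a finitely supported planar 1-form with $|\alpha_e|\le1$, and let $h:=\mathcal L\,d\alpha$. Since $|\widehat{d\alpha}|^2\le\lambda|\hat\alpha|^2$ and $\omega\lambda\le10M$, we have $\|h\|^2\le10M\|\alpha\|^2$.

On $\mathcal S$ we have $h=d\bar\alpha$, so $A(h)$ and $\bar\alpha$ differ there by a gradient. Consider

$$G(\tau):=\mathbb E\Big[Y\big(A(B)+\tau\bar\alpha\big)\exp\Big(i\langle\sigma,B+\tau h\rangle-\frac{\tau\langle h,B\rangle}g-\frac{\tau^2\|h\|^2}{2g}\Big)\Big].$$

This is an entire function of $\tau$. For real $\tau$ it equals $G(0)$, by (3.1) and the gauge invariance of $Y$. Hence $G(0)=G(i)$.

We estimate $G(i)$ by Lemma 6, using $\langle\sigma,h\rangle=\langle d^*s,\alpha\rangle$ and $\|\bar\alpha\|^2=M\|\alpha\|^2$. This gives

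$$|\mathcal C(O,\sigma)|\le\|O\|\exp\big(-\langle j,\alpha\rangle+C_2\|\alpha\|^2\big),\qquad C_2:=M\Big(2\beta t+\frac5g\Big).$$

Let $\varepsilon:=\min\{1,1/(2C_2)\}$. On a finite set of edges take $\alpha_e:=\varepsilon\operatorname{sgn}(j_e)\min\{|j_e|,1\}$, and let $\alpha$ vanish elsewhere. On this set, $j_e\alpha_e=\varepsilon\Psi(j_e)$ and $\alpha_e^2\le\varepsilon^2\Psi(j_e)$. Letting the set exhaust all edges, we obtain

$$|\mathcal C(O,\sigma)|\le\|O\|\exp\Big(-\frac\varepsilon2\sum_e\Psi(j_e)\Big). \tag{6.2}$$

(iii) (Conclusion) By Lemma 5,

$$[e^{2\pi is}]^2+\sum_e\Psi(j_e)\ge c|\mathbf d| .$$

The geometric mean of (6.1) and (6.2) therefore proves the theorem, with $m_1=c\min\{m,\varepsilon\}$. ∎

*Proof of Theorem 3.* Let $\sigma:=\nu\mathbf 1_D$. By Lemma 1(1), $s_\sigma=\nu\mathbf 1_D$, and so $[e^{2\pi is_\sigma}]^2=4\sin^2(\pi\nu)\mathcal P(D)$. Statement (1) is then Proposition 2 with $F=Z$.

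For (2), expand $Z$ in its Fourier series:

$$Z(B)=\sum_nZ_ne^{i\langle\sigma_n,B\rangle}.$$

Here the $\sigma_n$ are finitely supported, $\sigma_{-n}=-\sigma_n$, and $Z_{-n}=Z_n\ge0$. Pairing $n$ with $-n$, we find

$$\mathbb E\big[Ze^{i\langle\sigma,B\rangle}\big]=e^{-g\|\Pi\sigma\|^2/2}\sum_nZ_ne^{-g\|\Pi\sigma_n\|^2/2}\cosh\big(g\langle\Pi\sigma,\sigma_n\rangle\big)\ge e^{-g\|\Pi\sigma\|^2/2}\,\mathbb E Z .$$

On horizontal plaquettes, $\Pi$ has the symbol $\lambda/(\lambda+2-2\cos k_3)$. Its average over $k_3$ is $\sqrt{\lambda/(\lambda+4)}\le|k|/2$. By Lemma 2, $\|\Pi\sigma\|^2\le C\nu^2\mathcal P(D)$, which proves (2).

Finally, let $D$ be a square of side $L$. The number of $p\in D$ with $p+z\notin D$ lies between $L\min\{L,|z|_\infty\}$ and twice this quantity. Multiplying by $|z|^{-3}$ and summing over $z\ne0$ gives the bounds on $\mathcal P(D)$. ∎

*Proof of Theorem 4.* We follow the proof of Proposition 1, but spread the flux of each inserted vortex over the distance $\ell:=\lceil1/g\rceil$. Absorbing $\tau b$ into $b_0$, we may evaluate the derivative at $\tau=0$.

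(i) (The vortex profile) Define $\vartheta\in[0,\pi/2]$ by $\sin^2\vartheta=\lambda/8$, and set

$$\hat\eta(k):=\Big(\frac{\sin\ell\vartheta}{\ell\sin\vartheta}\Big)^2=\frac1{\ell^2}\sum_{n,n'=1}^\ell\cos2(n-n')\vartheta .$$

This is a polynomial in $\lambda$ of degree $\ell-1$, equal to 1 at $\lambda=0$. It satisfies

$$0\le\hat\eta\le\min\Big\{1,\frac8{\ell^2\lambda}\Big\},\qquad1-\hat\eta\le C\ell^2\lambda. \tag{6.3}$$

Thus $(1-\hat\eta)/\lambda$ is the Fourier transform of a function $\psi$ supported in $\{|p|\le\ell\}$. The planar 1-form $\alpha:=-2\pi d^*\psi$ satisfies $d\alpha=2\pi(\eta-\delta_0)$.

Splitting the integral at $|k|=1/\ell$, and using (6.3) and $\lambda^{-1}\le|k|^{-2}+C$, we get

$$\|\alpha\|^2=\int_{[-\pi,\pi]^2}\frac{(1-\hat\eta)^2}\lambda\,dk\le2\pi\ln\ell+C. \tag{6.4}$$

Let $\alpha_p$ and $\eta_p$ be the translates of $\alpha$ and $\eta$ by $p$. Put

$$\tilde h_p:=2\pi\mathcal L\eta_p,\qquad\tilde V(p-p'):=\frac{\langle\tilde h_p,\tilde h_{p'}\rangle}g .$$

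The Fourier transform of $\tilde V$ is $4\pi^2\omega\hat\eta^2/g$. By (4.1), (6.3) and the Hausdorff–Young inequality,

$$|\tilde V|\le\tilde V(0)\le\frac C{g\ell}\le C,\qquad\|\tilde V\|_{\ell^3}^3\le\frac C{g^3\ell}\le C\ell^2. \tag{6.5}$$

(ii) (Insertion of vortices) Consider the joint Gibbs measure of $(B,\theta)$. Its weight is $e^{-E(a)}$, where

$$a:=A(B+b_0)-d\theta,\qquad E(a):=-J\sum_{e\subset\Omega}\cos a_e .$$

For a finitely supported $n:\mathbb Z^2\to\mathbb Z$, write $\tilde h[n]:=\sum_pn_p\tilde h_p$ and $\alpha[n]:=\sum_pn_p\alpha_p$. In the plane of the film, the coboundary of $A(\tilde h[n])-\alpha[n]$ is $2\pi n$. This 1-form is therefore a gradient modulo $2\pi$.

Hence there is a translation of $(B,\theta)$ that adds $\tilde h[n]$ to $B$, and adds $\alpha[n]$ to $a$ modulo $2\pi$. By (3.1), the image of the Gibbs measure under this translation has density

$$\tilde w_n:=w_{\tilde h[n]}\exp\big(E(a)-E(a-\alpha[n])\big).$$

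Let $\varphi$ be the restriction of $b$ to $\Omega$, extended by zero, and let $f:=\mathcal L\varphi$. As in Step 2 of the proof of Proposition 1, condition (5.3) holds with

$$X:=\frac1{4\pi}\sum_p\varphi(p)\,(\tilde w_{\delta_p}-\tilde w_{-\delta_p}),\qquad h:=\mathcal L(\eta*\varphi).$$

Step 1 of that proof applies unchanged to the joint measure, so (5.4) holds. By (6.3), $\omega(1-\hat\eta)^2\le C\ell$, and therefore

$$\frac{\|f-h\|^2}g\le C\ell^2\|\varphi\|^2. \tag{6.6}$$

(iii) (The second moment) We have

$$\tilde w_n\tilde w_{n'}=\tilde w_{n+n'}\exp\Big(\frac{\langle\tilde h[n],\tilde h[n']\rangle}g+r_{n,n'}\Big),$$

where

$$r_{n,n'}:=E(a)-E(a-\alpha[n])-E(a-\alpha[n'])+E(a-\alpha[n+n']).$$

This is a mixed second difference, so $|r_{n,n'}|\le J\sum_e|\alpha[n]_e|\,|\alpha[n']_e|$.

Take $n=\epsilon\delta_p$ and $n'=\epsilon'\delta_{p'}$, and recall that $\langle\tilde w_{n+n'}\rangle=1$. If $|p-p'|>C\ell$, the supports of $\alpha_p$ and $\alpha_{p'}$ are disjoint, and

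$$\langle\tilde w_n\tilde w_{n'}\rangle=e^{\epsilon\epsilon'\tilde V(p-p')}.$$

For each $p$ there remain at most $C\ell^2$ values of $p'$. For these, (6.4) and (6.5) give

$$0\le\langle\tilde w_n\tilde w_{n'}\rangle\le e^{\tilde V(0)+J\|\alpha\|^2}\le Ce^{CJ}\ell^{2\pi J}.$$

By Schur's test and (6.5),

$$\langle X^2\rangle-\frac{\|h\|^2}g\le C\big(\|\tilde V\|_{\ell^3}^3+e^{CJ}\ell^{2+2\pi J}\big)\|\varphi\|^2\le Ce^{CJ}\ell^{2+2\pi J}\|\varphi\|^2 .$$

We insert this and (6.6) into (5.4). Since $\ell\le2/g$ and $\|\varphi\|=\|b\|_\Omega$, the proof is complete. ∎

**Remark 2.** If $Z$ has non-negative Fourier coefficients, the film becomes invisible at large scales. Indeed, the expansion in the proof of Theorem 3 shows that $\mathcal F$ is even and is minimized at zero. For a finitely supported closed 2-form $f$, formula (3.1) and Theorem 1 then give

$$0\le\frac g2\|f\|^2-\ln\big\langle e^{\langle f,B\rangle}\big\rangle=\mathcal F(gf)-\mathcal F(0)\le\frac{\chi g^2}2\|f\|_\Omega^2 .$$

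Take $f=d\alpha_L$, where $\alpha_L:=L^{-1/2}\alpha(\cdot/L)$ and $\alpha$ is a smooth compactly supported vector field on $\mathbb R^3$. Then $\|f\|^2$ converges to $\int|\operatorname{curl}\alpha|^2$, while $\|f\|_\Omega^2=O(M/L)$ uniformly in $Q$. Thus the scaling limit of the magnetic field is the same as in vacuum.

## References

[1] E. W. Barankin, Locally best unbiased estimates. *Ann. Math. Statist.* 20 (1949), 477–501.

[2] J. Batson, D. A. Spielman, N. Srivastava, Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41 (2012), 1704–1721.

[3] M. R. Beasley, J. E. Mooij, T. P. Orlando, Possibility of vortex-antivortex pair dissociation in two-dimensional superconductors. *Phys. Rev. Lett.* 42 (1979), 1165.

[4] V. L. Berezinskii, Destruction of long-range order in one-dimensional and two-dimensional systems possessing a continuous symmetry group. II. *Sov. Phys. JETP* 34 (1972), 610.

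[5] J. Bourgain, H. Brezis, P. Mironescu, $H^{1/2}$ maps with values into the circle: minimal connections, lifting, and the Ginzburg–Landau equation. *Publ. Math. IHÉS* 99 (2004), 1–115.

[6] D. C. Brydges, A rigorous approach to Debye screening in dilute classical Coulomb systems. *Comm. Math. Phys.* 58 (1978), 313–350.

[7] D. Brydges, J. Fröhlich, E. Seiler, On the construction of quantized gauge fields. I. *Ann. Physics* 121 (1979), 227–284.

[8] N. Byers, C. N. Yang, Theoretical considerations concerning quantized magnetic flux in superconducting cylinders. *Phys. Rev. Lett.* 7 (1961), 46.

[9] D. G. Chapman, H. Robbins, Minimum variance estimation without regularity assumptions. *Ann. Math. Statist.* 22 (1951), 581–586.

[10] D. Conache, M. Heydenreich, F. Merkl, S. W. W. Rolles, Variance of voltages in a lattice Coulomb gas. arXiv:2103.11985.

[11] L. D'Alimonte, P. Lammers, Free energy analyticity of the disordered XY model and Debye screening in the 2D Coulomb gas. arXiv:2603.28734.

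[12] P. A. M. Dirac, Gauge-invariant formulation of quantum electrodynamics. *Canad. J. Phys.* 33 (1955), 650–660.

[13] J. Fröhlich, T. Spencer, The Kosterlitz–Thouless transition in two-dimensional abelian spin systems and the Coulomb gas. *Comm. Math. Phys.* 81 (1981), 527–602.

[14] C. Garban, A. Sepúlveda, Quantitative bounds on vortex fluctuations in 2d Coulomb gas and maximum of the integer-valued Gaussian free field. arXiv:2012.01400.

[15] M. Göpfert, G. Mack, Proof of confinement of static quarks in 3-dimensional U(1) lattice gauge theory for all values of the coupling constant. *Comm. Math. Phys.* 82 (1982), 545–606.

[16] B. I. Halperin, D. R. Nelson, Resistive transition in superconducting films. *J. Low Temp. Phys.* 36 (1979), 599–616.

[17] P. C. Hohenberg, Existence of long-range order in one and two dimensions. *Phys. Rev.* 158 (1967), 383.

[18] T. Kennedy, C. King, Spontaneous symmetry breakdown in the abelian Higgs model. *Comm. Math. Phys.* 104 (1986), 327–347.

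[19] V. G. Kogan, Interaction of vortices in thin superconducting films and the Berezinskii–Kosterlitz–Thouless transition. *Phys. Rev. B* 75 (2007), 064514.

[20] T. Koma, H. Tasaki, Decay of superconducting and magnetic correlations in one- and two-dimensional Hubbard models. *Phys. Rev. Lett.* 68 (1992), 3248.

[21] J. M. Kosterlitz, D. J. Thouless, Ordering, metastability and phase transitions in two-dimensional systems. *J. Phys. C* 6 (1973), 1181–1203.

[22] A. W. Marcus, D. A. Spielman, N. Srivastava, Interlacing families II: mixed characteristic polynomials and the Kadison–Singer problem. *Ann. of Math.* 182 (2015), 327–350.

[23] O. A. McBryan, T. Spencer, On the decay of correlations in SO(n)-symmetric ferromagnets. *Comm. Math. Phys.* 53 (1977), 299–302.

[24] N. D. Mermin, H. Wagner, Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models. *Phys. Rev. Lett.* 17 (1966), 1133.

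[25] J. Pearl, Current distribution in superconducting films carrying quantized fluxoids. *Appl. Phys. Lett.* 5 (1964), 65.

[26] Y. Tada, T. Koma, Decay of superconducting correlations for gauged electrons in dimensions $D\le4$. arXiv:1612.00619.
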